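\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\lpw}{lpw}

\title{\MakeUppercase{Short Proofs on Layered Pathwidth and Linear Layouts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmović, Morin, and Yelle (2021) proved that 3-track graphs have layered pathwidth at most four, answering a question of Bannister et al. We give a one-page proof of this theorem that uses only the definitions. The tracks are cut greedily into blocks. Once the last vertex of each block is set aside, the adjacencies between blocks form a forest, and a single sweep produces the path decomposition. We also give a short proof of the same authors' companion result, that stack number is at most four times layered pathwidth, with two stacks to spare.
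\end{abstract}

\section{Introduction}

Layered width parameters measure a graph by how much of each bag of a decomposition falls in any one layer. Layered treewidth \cite{dmw17} and its relatives have been especially useful for linear layouts, and led to the proof that planar graphs have bounded queue number \cite{planar}. The path version was introduced by Bannister et al.\ \cite{bddew}, who conjectured that it is bounded on graphs of track number three. Dujmović, Morin, and Yelle \cite{dmy} proved the conjecture. The purpose of this note is to give a simpler proof of their theorem. We first recall the definitions. All graphs are finite and simple, and have at least one vertex.

\subsection{Layered Pathwidth}

A \emph{path decomposition} of a graph $G$ is a sequence of subsets of $V(G)$, called \emph{bags}, in which the bags containing any given vertex form a non-empty consecutive run, and the two ends of every edge share a bag. A \emph{layering} is a function $\ell:V(G)\to\mathbb{Z}$ whose values at adjacent vertices differ by at most one. The sets $\ell^{-1}(i)$ are its \emph{layers}. The \emph{layered pathwidth} $\lpw(G)$ is the least $k$ for which $G$ has a path decomposition and a layering such that every bag has at most $k$ vertices in every layer.

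\subsection{Linear Layouts}

A \emph{$t$-track layout} partitions $V(G)$ into $t$ totally ordered independent sets, called \emph{tracks} and possibly empty, so that there is no \emph{X-crossing}. This means that there are no edges $vw$ and $xy$ with $v\prec x$ on one track and $y\prec w$ on another. The least such $t$ is the \emph{track number} $\tn(G)$.

Given a total order of $V(G)$, two edges \emph{cross} if their four ends are distinct and alternate in the order. A \emph{stack} is a set of pairwise non-crossing edges. The \emph{stack number} $\sn(G)$ is the least number of stacks that cover $E(G)$, minimized over all orders.

\subsection{Summary of (Old and New) Proofs}

Table~\ref{tab:summary} collects the relevant bounds. Track number is bounded in terms of layered pathwidth, but the converse already fails for four tracks. Our main subject is the case of three tracks.

\begin{table}[ht]
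\centering
\begin{tabular}{|ll|}\hline
\multicolumn{2}{|l|}{Track Number versus Layered Pathwidth}\\ \hline
$\tn(G)\le 3\lpw(G)$ & \cite[Lemma~9]{bddew}\\
$\tn(G)\le 3$ and $G$ bipartite $\iff \lpw(G)=1$ & \cite[Corollary~7]{bddew}\\
$\tn(G)\le 3\Rightarrow\lpw(G)\le 4$ & \cite{dmy}, \textbf{Theorem~\ref{thm:main}}\\
$\lpw$ is unbounded on 4-track graphs & \cite{bddew,dsw}\\ \hline
\multicolumn{2}{l}{}\\ \hline
\multicolumn{2}{|l|}{Stack Number versus Layered Pathwidth}\\ \hline
$\sn(G)\le 4\lpw(G)$ & \cite{dmy}\\
$\sn(G)\le 4\lpw(G)-2$ & \textbf{Theorem~\ref{thm:stack}}\\ \hline
\end{tabular}
\caption{Layered pathwidth and linear layouts.}
\label{tab:summary}
\end{table}

\begin{thm}[Dujmović, Morin, and Yelle \cite{dmy}]\label{thm:main}
If $\tn(G)\le 3$, then $\lpw(G)\le 4$.
\end{thm}

The only earlier proof that we know of is the original one \cite{dmy} (see also Yelle's thesis \cite{yelle}). It passes to an edge-maximal graph and removes separating triangles by an induction whose hypothesis carries five extra conditions. It then builds a path that spirals around the tracks, and bounds the spans of edges by a case analysis. Finally, it cuts a prism along the path to obtain a levelled planar graph, to which a theorem of Bannister et al.\ \cite{bddew} applies.

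We keep three ideas from that proof: cut the tracks into intervals in rotation, put one vertex of each interval in every bag, and merge the intervals in pairs to form layers. Our sweep adapts the one that Bannister et al.\ use for levelled planar graphs \cite[Lemma~5 and Theorem~6]{bddew}. The new ingredients are the rule for cutting, which looks at all earlier intervals instead of following a path, and the observation that this rule leaves a forest of intervals (Lemma~\ref{lem:blocks}(b)). A forest is all that the sweep needs. As a result, the proof applies directly to any 3-track layout, with no edge-maximality, separating triangles, spiral path, or planar drawing.

The other result of \cite{dmy} is the bound $\sn(G)\le 4\lpw(G)$. It too has a short proof, which is independent of the first and gives slightly more.

\begin{thm}\label{thm:stack}
Every graph $G$ satisfies $\sn(G)\le 4\lpw(G)-2$.
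\end{thm}

Here we use the vertex order of \cite{dmy}. The assignment of edges to stacks is the greedy one that Pupyrev \cite{pupyrev} uses for graphs of bounded pathwidth. Applying it to two layers at a time replaces the case analysis of \cite{dmy}.

\section{Proof of Theorem~\ref{thm:main}}

Let $T_1,T_2,T_3$ be a 3-track layout of $G$, and set $T_{i+3}=T_i$ for $i\ge1$. We define \emph{blocks} $L_1,L_2,\ldots$ in turn. At step $i$, let
\[
  U_i=L_1\cup\cdots\cup L_{i-1}\qquad\text{and}\qquad R_i=T_i\setminus U_i .
\]
If $R_i$ is empty, then so is $L_i$. Otherwise, let $p_i$ be the last vertex of $R_i$ that has a neighbour in $U_i$, or the first vertex of $R_i$ if there is no such vertex, and put
\[
  L_i=\{v\in R_i: v\preceq p_i\}.
\]
Each step takes a non-empty prefix of what remains of its track, unless nothing remains. So the non-empty blocks partition $V(G)$, and they appear along each track in order of index. Let $P$ be the set of all the vertices $p_i$, and let $A_i=L_i\setminus P$.

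\begin{lem}\label{lem:blocks}
For every $i$:
\begin{enumerate}
\item[(a)] if an edge joins $L_i$ to $L_j$ with $j>i$, then $j\le i+2$;
\item[(b)] there is at most one $j>i$ for which an edge joins $A_i$ to $L_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w$ be a neighbour of $v\in L_i$. Then $w\in T_k$ for some $k\in\{i+1,i+2\}$. If $w\notin U_k$, then $w$ is a vertex of $R_k$ with the neighbour $v\in U_k$, so $w\in L_k$. Either way, the block containing $w$ has index at most $k$.

(b) We may assume that $A_i\neq\emptyset$. Then $p_i$ is not the first vertex of $R_i$, so it has a neighbour $q\in U_i$. Choose $k\in\{i+1,i+2\}$ with $q\in T_k$. Every vertex of $A_i$ precedes $p_i$, and every vertex of $L_k$ follows $q$. Hence an edge from $A_i$ to $L_k$ would form an X-crossing with $p_iq$. This excludes one of the two values of $j$ allowed by (a).
\end{proof}

For $S\subseteq V(G)\setminus P$, the \emph{front} $F(S)$ consists of the first vertex $f_i$ of each non-empty set $S\cap A_i$.

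\begin{lem}\label{lem:front}
If $S\subseteq V(G)\setminus P$ is non-empty, then some vertex of $F(S)$ has no neighbour in $S\setminus F(S)$.
\end{lem}

\begin{proof}
Among the indices $i$ for which $f_i$ is defined, take the least one such that no neighbour of $f_i$ in $S\setminus F(S)$ lies in a block of index greater than $i$. There is one, since the largest index qualifies.

Suppose that $f_i$ has a neighbour $w\in S\setminus F(S)$. Blocks are independent sets, so $w\in A_k$ for some $k<i$. By the minimality of $i$, the vertex $f_k$ has a neighbour $x\in S\setminus F(S)$ in a block of index greater than $k$. The edges $wf_i$ and $f_kx$ both go from $A_k$ to later blocks, so $x\in L_i$ by Lemma~\ref{lem:blocks}(b). But then $f_k\prec w$ and $f_i\prec x$, so these edges form an X-crossing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $S_0=V(G)\setminus P$. While $S_t$ is non-empty, obtain $S_{t+1}$ by deleting from $S_t$ a vertex given by Lemma~\ref{lem:front}. This ends with $S_m=\emptyset$. We claim that the bags
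\[
  B_t=P\cup F(S_t),\qquad t=0,\ldots,m,
\]
form a path decomposition of $G$. A vertex of $P$ lies in every bag. Any other vertex enters the front at some time and stays there until it is deleted, so its bags form a non-empty consecutive run. In particular, every edge with an end in $P$ lies in a bag. For any other edge $vw$, say that $v$ is deleted first, from $S_t$. Then $v\in F(S_t)$ and $w\in S_t$, so $w\in F(S_t)$ by the choice of $v$. This proves the claim.

Set $\ell(v)=\lceil i/2\rceil$ for $v\in L_i$. By Lemma~\ref{lem:blocks}(a), $\ell$ is a layering. Each layer is the union of two blocks, and each bag has at most two vertices in each block, one from $P$ and one from the front. Therefore $\lpw(G)\le4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stack}}

Let $k=\lpw(G)$, and fix a path decomposition and layers $V_i$, $i\in\mathbb{Z}$, that attain this value. Sort the vertices by the first bag in which they appear, breaking ties arbitrarily, and call this order $\prec$. The order $\sigma$ lists the layers by increasing index, using $\prec$ within even layers and its reverse within odd layers.

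\begin{lem}\label{lem:two}
For every $i$, the edges of $H_i=G[V_i\cup V_{i+1}]$ can be covered by $2k-1$ stacks with respect to $\sigma$.
\end{lem}

\begin{proof}
Let $u_1\prec\cdots\prec u_n$ be the vertices of $H_i$. For each $a$, let $J_a$ be the interval of all integers $b>a$ such that $u_a$ has a neighbour $u_c$ with $c\ge b$. If $b\in J_a$, then $u_a$ belongs to the first bag containing $u_b$, because $u_a$ first appears no later than this bag and its neighbour $u_c$ first appears no earlier. This bag has at most $2k-1$ vertices of $H_i$ other than $u_b$, so $b$ lies in at most $2k-1$ of the intervals. Greedily, from left to right, we can therefore colour the intervals with $2k-1$ colours so that intervals of the same colour are disjoint. Give each edge $u_au_b$ with $a<b$ the colour of $J_a$.

Consider edges $u_au_b$ and $u_cu_d$ of the same colour with four distinct ends, where $a<b$, $c<d$, and $a<c$. If $c<b$, then $c+1\in J_a\cap J_c$, which is impossible. So $a<b<c<d$. In $\sigma$, the subscripts increase along one of $V_i,V_{i+1}$ and decrease along the other. Thus one of the sets $\{u_1,\ldots,u_b\}$ and $\{u_{b+1},\ldots,u_n\}$ is consecutive in $\sigma$. That set contains both ends of one of the two edges and neither end of the other, so the edges do not cross.
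\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
Every edge of $G$ belongs to some $H_i$. The graphs $H_i$ with $i$ even occupy disjoint intervals of $\sigma$, so by Lemma~\ref{lem:two} they can all share $2k-1$ stacks. Another $2k-1$ stacks serve for odd $i$.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:main} shows what is special about three tracks. A block has only two other tracks to which it can send edges to later blocks, and the edge that determines its last vertex shields the rest of the block from one of them. With four tracks, two would remain, and the blocks need not form a forest.

We have not improved the constant in Theorem~\ref{thm:main}. Since a triangle has track number three and layered pathwidth two, the largest layered pathwidth of a 3-track graph is two, three, or four. It would be interesting to know which.

\end{document}
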